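# A sharp threshold for the joint relaxation and inviscid limit of the Jordan–Moore–Gibson–Thompson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We let the relaxation time τ and the sound diffusivity δ tend to zero together in the Jordan–Moore–Gibson–Thompson (JMGT) equation on ℝⁿ, with Westervelt or Kuznetsov nonlinearity. Below an explicit amplitude threshold depending on δ/τ, solutions converge to the inviscid second-order model at rate O(τ+δ). Above it, the limit fails for generic smooth data, even when there is no initial layer: solutions blow up in L^∞ at times tending to zero. The time scale τ log(1/τ) for this breakdown is sharp. In particular, for δ=0 the vanishing relaxation limit is generically false.

## 1. The problem and previous results

The JMGT equation for the acoustic velocity potential is

$$\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-(\delta+\tau c^2)\Delta\psi_t=\tfrac12\partial_t(\kappa\psi_t^2+\tilde\sigma|\nabla\psi|^2),$$

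with τ,c,κ>0 and δ,σ̃≥0. Rescaling x and ψ gives c=κ=1. We allow a time-independent source f and study, on ℝⁿ with n≥1,

$$\tau\psi_{ttt}+\psi_{tt}-\Delta\psi-(\tau+\delta)\Delta\psi_t=\partial_tN(\partial\psi)+f. \tag{1}$$

Here ∂ψ=(ψ_t,∇ψ) and N(u,v)=½(u²+σ|v|²). The fixed constant σ is zero in the Westervelt case and positive in the Kuznetsov case. Setting τ=δ=0 gives the inviscid Westervelt or Kuznetsov equation

$$(1-\bar\psi_t)\bar\psi_{tt}-\sigma\nabla\bar\psi\cdot\nabla\bar\psi_t-\Delta\bar\psi=\bar f. \tag{2}$$

Both τ and δ are small in the derivation of (1); see the survey [7]. We ask whether (2) is really the limit of (1).

**Known limits.** The existing results, mostly on bounded domains, remove one parameter at a time.

- For fixed δ>0, Kaltenbacher and Nikolić [2] proved weak convergence as τ→0. Bongarti, Charoenphon and Lasiecka [3] and Nikolić [4] proved strong convergence with rates, for small data. As noted in [4], the constants there diverge as δ→0.
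- For fixed τ>0, Kaltenbacher and Nikolić [5] proved convergence as δ→0, with constants that diverge as τ→0. They treated τ=0, δ→0 in [6].

To my knowledge, the joint limit has remained open, and so has the limit τ→0 in the critical case δ=0.

**Known blow-up.** Nikolić and Winkler [8] proved L^∞ blow-up for the Westervelt version with sufficiently large data, on bounded domains with n≤3. Chen, Liu, Palmieri and Qin [9] proved blow-up for δ=0 and n≤3 under integral sign conditions. Both results concern fixed τ.

**Method and credit.** The notion of consistency comes from Kaltenbacher and Thalhammer [1], who studied vanishing thermal conductivity in the Blackstock–Crighton equation. They view a third-order model as a time-differentiated second-order model, single out consistent initial data, and close parameter-uniform energy estimates with solution-dependent weights. For (1), we prove estimates of a similar kind using the factorisation (4) below. We find a weight that is positive exactly below the threshold.

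The threshold is a subcharacteristic condition in the sense of Whitham [10]. Such conditions are classical in relaxation theory, and Yong [11] proved convergence for first-order systems under structural stability conditions. Our convergence theorem is also uniform as the ratio τ/δ degenerates.

The main new result is the converse: violation of the condition causes actual blow-up in vanishing time. Its proof combines the test function method [12] and exponential weights as in [9,13] with an approximate adjoint solution whose level sets move faster than the wave front.

## 2. Results

Put

$$b=\tau+\delta,\qquad \rho=\tau/b,\qquad \theta=1-\rho,\qquad \mu_\rho(u,v)=1-\rho-u-\sigma\sqrt\rho\,|v|.$$

For u<1, the inequality μ_ρ(u,v)>0 says that all characteristic speeds of (2) at the state (u,v) are below the front speed ρ^{-1/2} of (1). For σ=0 it reads u<δ/(τ+δ).

We write ‖·‖_k for the H^k norm and ‖·‖ for the L² norm. The space H^∞=⋂H^k carries its Fréchet topology. A *datum* is D=(ψ₀,ψ₁,ψ₂,f)∈(H^∞)⁴, where ψ_j=∂_t^jψ(0). Its lifespan is T(D)=T_{τ,δ}(D). If T(D)<∞, then ‖ψ_t‖_{L^∞}+σ‖∇ψ‖_{L^∞} is unbounded on [0,T(D)); see Section 3.

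As in [1], D is *consistent* if

$$(1-\psi_1)\psi_2=\Delta\psi_0+\sigma\nabla\psi_0\cdot\nabla\psi_1+f. \tag{3}$$

Let 𝒜={(ψ₀,ψ₁)∈(H^∞)²: sup ψ₁<1}. We identify each pair in 𝒜 with the consistent datum having f=0. For these data, (2) has a unique local smooth solution ψ̄ [14].

**Theorem 1 (dichotomy).** Let δ=δ(τ)≥0 satisfy δ→0 and ρ→ρ_*∈[0,1] as τ→0. Let 𝒮 and 𝒰 be the subsets of 𝒜 on which inf_x μ_{ρ_*}(ψ₁,∇ψ₀) is positive and negative, respectively. Both sets are open, and their union is dense in 𝒜. Let ℓ(τ)→∞ as τ→0, arbitrarily slowly.

1. For every D∈𝒮 there is T₀>0 such that T(D)>T₀ for small τ, and ∂ψ−∂ψ̄=O(τ+δ) in C([0,T₀];H^k) for every k.
2. For D in a dense subset of 𝒰, we have T(D)≤ℓ(τ)τ log(1/τ) for all small τ.
3. For D in a residual subset of 𝒰, the same bound holds along a sequence τ→0.
4. For every D∈𝒰, we have T(D)/(τ log(1/τ))→∞. Thus ℓ cannot be replaced by a constant.

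If τ=o(δ), then 𝒮=𝒜. If ρ_*>0, then 𝒰 is nonempty. If δ=o(τ), in particular if δ=0, then 𝒮 is empty and the limit fails for generic data in 𝒜.

Theorem 1 follows from two quantitative results.

**Theorem 2 (convergence).** Let ψ̄∈C^∞([0,T₀];H^∞) solve (2). Fix an integer k>n/2+1 and γ,M>0. There are ε₀,C>0 with the following property. Suppose that τ>0, δ≥0, ‖ψ₂‖_k≤M, and

$$\mu_\rho(\partial\bar\psi)\ge\gamma\quad\text{on }[0,T_0]\times\mathbb R^n,$$

$$\varepsilon:=b+\|\psi_0-\bar\psi(0)\|_{k+1}+\|\psi_1-\bar\psi_t(0)\|_{k+1}+\|f-\bar f\|_k\le\varepsilon_0.$$

Then T(D)>T₀, and on [0,T₀]

$$\|\partial\psi-\partial\bar\psi\|_k\le C\varepsilon,\qquad \|\psi_{tt}-\bar\psi_{tt}\|_{k-1}\le C\varepsilon+Ce^{-\gamma t/(4\tau)}\|\psi_2-\bar\psi_{tt}(0)\|_{k-1}.$$

**Theorem 3 (blow-up).** Let γ>0, and let ℬ⊂(H^∞)⁴ be a bounded set of data with ψ₁≤1−γ. Consider D∈ℬ, τ>0, δ≥0 and x₀ such that

$$\mu_\rho(\psi_1(x_0),\nabla\psi_0(x_0))\le-\gamma.$$

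Choose a unit vector ω with ∇ψ₀(x₀)=−|∇ψ₀(x₀)|ω, and let

$$\mathcal C=\{x:\ \omega\cdot(x-x_0)\le-\tfrac12|x-x_0|\}.$$

(a) For every K, we have T(D)>Kτ log(1/τ) if τ≤τ₀(ℬ,γ,K).

(b) Let m≥1. Let h,g∈C_c^∞ be nonnegative and supported in 𝒞, with

$$\int_{|x-x_0|\le\tau}h\,dx\ge\tau^m.$$

Define D′ in either of two ways:

- (I) D′=(ψ₀,ψ₁,ψ₂+h,f+g).
- (II) D is consistent, h≤γ/2, and D′ is the consistent datum determined by (ψ₀,ψ₁+h,f).

Then T(D′)≤C₀mτ log(1/τ) if τ≤τ₀(ℬ,γ,m), where C₀=C₀(ℬ,γ).

Thus perturbations of size O(τ^j) in H^k, for any j and k, cause blow-up in time O(τ log(1/τ)). There is also a consequence at fixed parameters.

**Corollary 4.** Fix n≥1, τ>0, δ≥0, and M>δ/(τ+δ). For every j and ε>0 there is ψ₁∈C_c^∞ with 0≤ψ₁≤M and |∂^αψ₁|≤ε for 1≤|α|≤j, such that the solution with datum (0,ψ₁,0,0) blows up in finite time.

**The pressure form.** Suppose that u solves τu_ttt+u_tt−Δu−bΔu_t=½(u²)_tt with data (u₀,u₁,u₂). Then ψ=∫₀ᵗu solves (1) with σ=0 and

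$$D=(0,\ u_0,\ u_1,\ \tau u_2+(1-u_0)u_1-b\Delta u_0).$$

So Theorems 2 and 3 cover this equation too. Replacing u₁ by u₁+h is a perturbation of type (I).

## 3. Preliminaries

Let □=ρ∂_t²−Δ. Since bρ=τ, equation (1) is

$$(1+b\partial_t)\Box\psi+X\psi_t=f,\qquad X=A\partial_t+B\cdot\nabla,\quad A=\theta-\psi_t,\quad B=-\sigma\nabla\psi. \tag{4}$$

Note that A−√ρ|B|=μ_ρ(∂ψ).

Set u=ψ_t, v=∇ψ and z=N(u,v)−θu−b(□ψ−f). Then (1) is equivalent to

$$\rho u_t-\operatorname{div}v=f+G/b,\qquad v_t-\nabla u=0,\qquad z_t=G/b, \tag{5}$$

where G=N(u,v)−θu−z. This is a semilinear symmetric hyperbolic system with constant principal part. The standard theory (for example [15]) gives three facts.

- Each datum has a unique maximal solution ψ∈C^∞([0,T(D));H^∞).
- The solution continues as long as ‖u‖_{L^∞}+σ‖v‖_{L^∞} stays bounded, by the tame product estimate for N.
- If two data agree outside a closed set, their solutions agree at distance greater than t/√ρ from that set.

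For k>n/2+1 and 1≤|α|≤k, Sobolev multiplication gives

$$\|[\partial^\alpha,a]w\|\le C\|\nabla a\|_{k-1}\|w\|_{|\alpha|-1}. \tag{6}$$

Multi-indices always refer to space derivatives. In the next two lemmas, all functions are smooth and the unknowns take values in H^∞.

**Lemma 5.** Let τw_t+aw=g, where a≥γ₁>0, ‖∇a‖_{k−1}≤M and k>n/2+1. Then for j≤k,

$$\|w(t)\|_j\le Ce^{-\gamma_1t/(2\tau)}\|w(0)\|_j+C\sup_{[0,t]}\|g\|_j,$$

with C independent of τ and t.

*Proof.* By (6),

$$\tau\tfrac{d}{dt}\|\partial^\alpha w\|+\gamma_1\|\partial^\alpha w\|\le\|\partial^\alpha g\|+C\|w\|_{|\alpha|-1},$$

where the last term is absent for α=0. For a small fixed η>0, the sum Y=Σ_{|α|≤j}η^{|α|}‖∂^αw‖ therefore satisfies τY′+γ₁Y/2≤C‖g‖_j. Integrating gives the claim. ∎

**Lemma 6 (uniform energy estimate).** Let 0<b,ρ≤1. Let X=A∂_t+B·∇ satisfy A−√ρ|B|≥γ₁>0, with A, B and their first space-time derivatives bounded by M. Suppose that

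$$(1+b\partial_t)\Box\varphi+X\varphi_t=R.$$

Put Φ=φ+bφ_t and

$$Y[\varphi](t)=\sup_{[0,t]}\big(\|\partial\varphi\|+\|\nabla\Phi\|+\sqrt\rho\|\Phi_t\|\big).$$

Then for t≤T₀, with C=C(γ₁,M,T₀),

$$Y[\varphi](t)^2\le C\Big(Y[\varphi](0)^2+\Big(\int_0^t\|R\|\Big)^2+b\int_0^t\|R\|^2\Big).$$

*Proof.* Multiply □Φ+Xφ_t=R by XΦ=Xφ+bXφ_t. Define

$$E=\int\tfrac12A(\rho\Phi_t^2+|\nabla\Phi|^2)+\rho\Phi_tB\cdot\nabla\Phi+\tfrac12(X\varphi)^2\,dx.$$

Since A−√ρ|B|≥γ₁, this energy is uniformly equivalent to ρ‖Φ_t‖²+‖∇Φ‖²+‖Xφ‖². Integration by parts gives

$$\begin{aligned}E'+b\|X\varphi_t\|^2=\int\ &R\,X\Phi+(A_t\varphi_t+B_t\cdot\nabla\varphi)X\varphi+\tfrac12A_t(\rho\Phi_t^2+|\nabla\Phi|^2)\\&+\rho\Phi_tB_t\cdot\nabla\Phi-\Phi_t\nabla A\cdot\nabla\Phi\\&-\tfrac12(\operatorname{div}B)(\rho\Phi_t^2-|\nabla\Phi|^2)-\sum_{i,j}\partial_iB_j\,\partial_i\Phi\,\partial_j\Phi\ dx.\end{aligned}$$

Write Y=Y[φ]. The term Φ_t∇A·∇Φ carries no factor √ρ. To bound it, use AΦ_t=Xφ+bXφ_t−B·∇Φ, which gives ‖Φ_t‖≤C(Y+b‖Xφ_t‖). Young's inequality and the term b‖Xφ_t‖² on the left now yield

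$$E'\le C\big(Y^2+\|R\|Y+b\|R\|^2\big).$$

From b∂_t∇φ+∇φ=∇Φ we get ‖∇φ(t)‖≤‖∇φ(0)‖+sup_{[0,t]}‖∇Φ‖. Also Aφ_t=Xφ−B·∇φ. Hence Y(t)²≤C(Y(0)²+sup_{[0,t]}E). Integrate the inequality for E, use ∫₀ᵗ‖R‖Y≤Y(t)∫₀ᵗ‖R‖, and apply Young's and Gronwall's inequalities. ∎

## 4. Proof of Theorem 2

Let w=ψ−ψ̄, and let X be the field (4) associated with ψ. Then

$$(1+b\partial_t)\Box w+Xw_t=F:=f-\bar f-b\Box\bar\psi_t+w_t\bar\psi_{tt}+\sigma\nabla w\cdot\nabla\bar\psi_t. \tag{7}$$

Put Z=Σ_{|α|≤k}Y[∂^αw]. We have Z(0)≤Cε and ‖F‖_k≤C(Z+ε).

Choose r∈(0,1] so that Z≤r implies μ_ρ(∂ψ)≥γ/2, and hence 1−ψ_t≥γ/2. We work on an interval where Z≤r. Equation (7) can be rewritten as

$$\tau\partial_tw_{tt}+(1-\psi_t)w_{tt}=\Delta(w+bw_t)+\sigma\nabla\psi\cdot\nabla w_t+F.$$

The right side has H^{k−1} norm at most C(Z+ε). By Lemma 5,

$$\|w_{tt}\|_{k-1}\le C(Z+\varepsilon)+Ce^{-\gamma t/(4\tau)}\|w_{tt}(0)\|_{k-1}. \tag{8}$$

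In particular, A, B and their first derivatives are uniformly bounded.

For |α|≤k, the function ∂^αw satisfies the equation of Lemma 6 with

$$R_\alpha=\partial^\alpha F-[\partial^\alpha,A]w_{tt}-[\partial^\alpha,B]\cdot\nabla w_t.$$

By (6) and (8), ‖R_α‖≤C(Z+ε+e^{−γt/(4τ)}). The exponential contributes at most C(τ²+bτ)≤Cε² to the estimate of Lemma 6. Consequently

$$Z(t)^2\le C\varepsilon^2+C\int_0^tZ^2,$$

and so Z≤Cε. For small ε₀ this improves Z≤r to Z≤r/2. Continuity and the continuation criterion give T(D)>T₀. The second estimate of the theorem is (8). ∎

## 5. Proof of Theorem 3

The hypotheses imply ρ+σ√ρ|∇ψ₀(x₀)|≥2γ. Hence ρ≥ρ₀(ℬ,γ)>0 and τ≤b≤τ/ρ₀. All constants and smallness conditions below are uniform over the allowed D, ρ, x₀ and ω. Let ψ be the solution with the unperturbed datum D.

### Step 1. Control of ψ on a logarithmic time interval

**Claim.** For every K and k, if b is small enough, then T(D)>Kb log(1/b) and

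$$\|\partial\psi(t)\|_k+\|\psi_{tt}(t)\|_k\le C_k\qquad\text{for }0\le t\le Kb\log(1/b). \tag{9}$$

We may assume k>n/2+1. Choose r∈(0,1] so that

$$\|\partial\psi(t)-\partial\psi(0)\|_k\le r \tag{10}$$

implies 1−ψ_t≥γ/2. Suppose that (10) holds up to some time not exceeding Kb log(1/b).

Let U=(u,v,z) be as in (5). For |α|≥1,

$$\partial^\alpha G=(u-\theta)\partial^\alpha u+\sigma v\cdot\partial^\alpha v-\partial^\alpha z+r_\alpha.$$

Both factors of each product in r_α carry a derivative. The Gagliardo–Nirenberg product estimate therefore gives

$$\|r_\alpha\|\le C_\alpha\|\nabla(u,v)\|_{L^\infty}\|U\|_{|\alpha|-1}\le C_\alpha\|U\|_{|\alpha|-1}.$$

Use the equivalent norm |U|_ρ²=∫(ρu²+|v|²+z²). The energy estimate for (5) is

$$\tfrac d{dt}|\partial^\alpha U|_\rho\le\frac{C_*}b|\partial^\alpha U|_\rho+\frac{C_\alpha}b\big(\|U\|_{|\alpha|-1}+1\big),$$

where the lower-order norm is absent for α=0. The constant C_* does not depend on α. Induction on j gives

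$$\|U(t)\|_j\le C_je^{(C_*+1)t/b}\le C_jb^{-(C_*+1)K}\qquad\text{for every }j.$$

Interpolate this with the H^k bound (10), taking j large. We obtain ‖∂ψ‖_{k+2}≤Cb^{−1/2}. Lemma 5, applied to

$$\tau\partial_t\psi_{tt}+(1-\psi_t)\psi_{tt}=\Delta\psi+b\Delta\psi_t+\sigma\nabla\psi\cdot\nabla\psi_t+f, \tag{11}$$

then gives ‖ψ_tt‖_k≤Cb^{−1/2}. Hence

$$\|\partial\psi(t)-\partial\psi(0)\|_k\le Cb^{1/2}\log(1/b)<r/2$$

for small b. By continuity and continuation, (10) holds on the whole interval. Using this conclusion with k+2 in place of k, and applying Lemma 5 to (11) again, gives (9). This proves the claim and part (a).

### Step 2. The equation for the difference

Introduce s=t/b and y=(x−x₀)/b. From now on, ∂, ∇, Δ and □ refer to (s,y). The coefficients A=θ−ψ_t and B=−σ∇_xψ are regarded as functions of (s,y). Let A₀ and B₀=|B₀|ω be their values at (0,0).

Let ψ′ be the solution with datum D′, and put w(s,y)=b^{−1}(ψ′−ψ)(bs,x₀+by). Since N is quadratic,

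$$Lw:=(1+\partial_s)\Box w+\partial_s(Aw_s+B\cdot\nabla w)=\partial_sN(\partial w)+bg,\qquad w(0)=0. \tag{12}$$

In case (II) we set g=0. The formal adjoint of L is

$$L^*\varphi=(1-\partial_s)\Box\varphi+\partial_s(A\varphi_s)+\operatorname{div}(B\varphi_s).$$

Put ξ=√ρ ω. With coefficients frozen at (0,0), L* multiplies e^{ξ·y−λs} by

$$P(\lambda)=\rho(1+\lambda)(\lambda^2-1)+A_0\lambda^2-\sqrt\rho\,|B_0|\lambda.$$

By hypothesis, P(1)=A₀−√ρ|B₀|≤−γ. The coefficients of P are bounded, and the leading one is at least ρ₀. So all roots are bounded, and there is a real root λ≥1+ν, where ν=ν(ℬ,γ)∈(0,1].

The other two roots satisfy

$$\lambda_2\lambda_3=1/\lambda>0,\qquad\lambda_2+\lambda_3=-\lambda-(1-\psi_1(x_0))/\rho<0.$$

Hence both have negative real part. Fix

$$W=e^{\xi\cdot y-\lambda s},\qquad q=m+1,\qquad S=(8q/\nu)\log(1/b).$$

By finite propagation speed, each point of supp w(s,·) has the form y=y′+y″ with ω·y′≤−|y′|/2 and |y″|≤s/√ρ. Thus ξ·y≤s−½(√ρ|y|−s)₊. Since λ≥1+ν and ν≤1,

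$$W\le\exp\big(-\tfrac\nu2(s+\sqrt\rho\,|y|)\big)\quad\text{on }\operatorname{supp}w. \tag{13}$$

The same bound holds at s=0 on the whole rescaled cone.

### Step 3. A positive approximate adjoint solution

Let Q=[0,S]×{|y|≤b^{−1/2}}.

**Claim.** For small b there is a smooth real function p on Q such that

$$|\partial_s^i\partial_y^\alpha(p-1)|\le b^{1/3}\quad(i,|\alpha|\le2),\qquad |L^*(Wp)|\le b^qW. \tag{14}$$

Write Λ=λ−∂_s. A direct calculation gives W^{−1}L*(Wp)=P(Λ)p+ℰp, where

$$\begin{aligned}\mathcal Ep={}&-(1+\Lambda)(2\xi\cdot\nabla+\Delta)p+(A-A_0)\Lambda^2p\\&-\big(A_s+\operatorname{div}B+(B-B_0)\cdot\xi+B\cdot\nabla\big)\Lambda p.\end{aligned}$$

Use the norms

$$[F]_j=\max_{|\alpha|\le j}\ b^{-|\alpha|/2}\sup_Q|\partial_y^\alpha F|.$$

They satisfy [∇F]_j≤Cb^{1/2}[F]_{j+1} and [FF′]_j≤C_j[F]_j[F′]_j. By (9) and Sobolev embedding, for each fixed j and small b,

$$[A-A_0]_j+[B-B_0]_j+[A_s]_j+[\operatorname{div}B]_j\le C_jb^{1/2}.$$

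Therefore

$$[\mathcal Ep]_j\le C_jb^{1/2}\sum_{i\le2}[\partial_s^ip]_{j+2}. \tag{15}$$

Define J_βF(s)=∫_s^S e^{−β(r−s)}F(r)dr, so that (β−∂_s)J_βF=F. Then

$$\mathcal G=\rho^{-1}J_0J_{\lambda-\lambda_2}J_{\lambda-\lambda_3}$$

is the solution operator of the real ordinary differential operator P(Λ), with zero data at s=S. Since Re(λ−λ₂) and Re(λ−λ₃) exceed 1,

$$\sum_{i\le2}[\partial_s^i\mathcal GF]_j\le CS[F]_j. \tag{16}$$

Let p_l=(−𝒢ℰ)^l1. By (15) and (16),

$$\sum_{i\le2}[\partial_s^ip_l]_j\le C_{j,l}(Sb^{1/2})^l.$$

Take p=p₀+⋯+p_d for a fixed integer d≥3q. The sum telescopes to (P(Λ)+ℰ)p=ℰp_d. Since S=O(log(1/b)), both bounds in (14) follow. Only finitely many of the bounds (9) have been used.

### Step 4. A necessary condition for existence up to s=S

Suppose that T(D′)>bS. Choose a smooth nonincreasing η with η=1 on (−∞,½] and η=0 on [1,∞). Set

$$\Xi=\eta(s/S)^6\,\eta(\sqrt\rho\,|y|/S)^6,\qquad\Theta=Wp\,\Xi.$$

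For small b, the support of Ξ in {s≥0} lies in Q. Since Ξ_s≤0 and λ≥1, (14) gives

$$\Theta\ge\tfrac12W\Xi,\qquad-\Theta_s\ge\tfrac12W\Xi. \tag{17}$$

The derivatives of Ξ of orders one to three are bounded by CΞ^{1/2}. They vanish outside Σ={s+√ρ|y|≥S/2}. Hence, by (14),

$$|L^*\Theta|\le CW\,\Xi^{1/2}(b^q+\mathbf 1_\Sigma). \tag{18}$$

Let w₁=w_s(0) and w₂=w_ss(0). Multiply (12) by Θ and integrate by parts over [0,S]×ℝⁿ. Using w(0)=0 and ρ+A(0)=1−ψ₁, we obtain

$$I+\iint N(\partial w)(-\Theta_s)+b\iint g\Theta=\iint wL^*\Theta, \tag{19}$$

where

$$I=\int\Big[\rho w_2\Theta-\rho w_1\Theta_s+\big(1-\psi_1-\tfrac12w_1\big)w_1\Theta\Big]_{s=0}dy.$$

The weight V=WΞ satisfies −V_s≥V and vanishes at s=S. For each y, therefore,

$$\int_0^Sw^2V\,ds\le-\int_0^Sw^2V_s\,ds=2\int_0^Sww_sV\,ds.$$

By Cauchy–Schwarz, ∫w²V ds≤4∫w_s²V ds. Together with (17) and σ≥0, this gives

$$\iint N(\partial w)(-\Theta_s)\ge\tfrac1{16}\iint w^2W\Xi.$$

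Apply (18) and Young's inequality to the right side of (19), and absorb the w² term. Since g≥0, the bound (13) yields

$$I\le C\iint_{\operatorname{supp}w}W(b^{2q}+\mathbf 1_\Sigma)\le C(b^{2q}+e^{-\nu S/8})\le Cb^{m+1}. \tag{20}$$

### Step 5. The perturbation violates (20)

At s=0 we have WΞ≥e^{−1} for |y|≤1. Since ρ₀b≤τ≤b, the hypothesis on h gives

$$\int hW\Xi\big|_{s=0}dy\ge c\,b^{m-n},\qquad c=c(\rho_0,m)>0. \tag{21}$$

*Case (I).* Here w₁=0 and w₂=bh. By (17) and (21), I≥cb^{m+1−n}≥cb^m.

*Case (II).* Here w₁=h. Put a=1−ψ₁ and H=−log(1−h/a), so that 0≤H≤Ch. By (3),

$$\psi_2'-\psi_2=\frac{h\psi_2+\sigma\nabla_x\psi_0\cdot\nabla_xh}{a-h},\qquad \frac{\nabla_xh}{a-h}=\nabla_xH+\frac{h\nabla_xa}{a(a-h)}.$$

Thus w₂=−B·∇H+O(bh). We integrate by parts and use three facts: div B=O(b), the bound (14), and

$$B\cdot\xi\ge B_0\cdot\xi-Cb^{1/2}\ge-Cb^{1/2}.$$

At s=0 this gives

$$\int w_2\Theta\,dy\ge-Cb^{1/3}\int hW\Xi\,dy-C\int_{\operatorname{supp}h}W|\nabla\Xi|\,dy.$$

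The last integral is O(b^{m+1}), by (13) and the choice of S. The second term of I is at least (ρ₀/2)∫hWΞ, and the third is nonnegative. Hence

$$I\ge cb^{m-n}-Cb^{m+1}.$$

In both cases, (20) fails for small b. Therefore

$$T(D')\le bS\le\frac{16m}{\nu\rho_0}\,\tau\log(1/\tau).\qquad∎$$

## 6. Proofs of Theorem 1 and Corollary 4

The sets 𝒮 and 𝒰 are open by Sobolev embedding. If inf μ_{ρ_*}=0, add a small positive bump to ψ₁ at a point where μ_{ρ_*} is smaller than the height of the bump. The new datum lies in 𝒰. So 𝒮∪𝒰 is dense.

**Parts 1 and 4.** If D∈𝒮, then μ_ρ(∂ψ̄) has a positive lower bound on some interval [0,T₀], for all small τ. Theorem 2 gives part 1. If D∈𝒰, there are x₀ and γ for which Theorem 3 applies with ℬ={D}, for all small τ. Its part (a) gives part 4.

For the remaining parts, given ω, fix χ≥0 with ∫χ=1 that is smooth and compactly supported in {|y|<1, ω·y<−|y|/2}.

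**Part 2.** Fix D∈𝒰, with x₀, γ and ω as above. Choose τ_m strictly decreasing to 0, with τ₁≤½, such that for τ≤τ_m Theorem 3(b) applies with exponent m and C₀m≤ℓ(τ). Put m(τ)=max{m: τ≤τ_m}. This function is nonincreasing in τ and tends to infinity as τ→0.

With r_i=2^{−i}, define

$$h(x)=\varepsilon\sum_{i:\,2r_i\le\tau_1}r_i^{\,m(2r_i)/3-n}\,\chi\Big(\frac{x-x_0}{r_i}\Big).$$

The series converges in every C^k, because m(2r_i)→∞. So h∈C_c^∞ is nonnegative and supported in 𝒞, and h→0 in H^∞ as ε→0. Fix any ε>0 small enough that h≤γ/2.

For small τ choose i with r_i≤τ<2r_i. Then r_i≥τ² and m(2r_i)≤m(τ). Hence, once τ is small enough,

$$\int_{|x-x_0|\le\tau}h\ge\varepsilon\,\tau^{2m(\tau)/3}\ge\tau^{m(\tau)}.$$

By case (II), the fixed datum (ψ₀,ψ₁+h) has lifespan at most ℓ(τ)τ log(1/τ) for all small τ.

**Part 3.** By Baire's theorem, it suffices to show that each set

$$F_j=\{D\in\mathcal U:\ T(D)>\ell(\tau)\tau\log(1/\tau)\text{ for all }\tau\le1/j\}$$

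is nowhere dense. Suppose that F_j is dense in a nonempty open set O⊂𝒰. After a small perturbation, we can choose D∈O and x₀ such that μ_{ρ_*}<0 at x₀ and ∇ψ₀(x₀)≠0. For some k, the set O contains all smooth pairs in an H^k ball about D.

Take τ_i→0 and h_i=τ_i^{k+1}χ((x−x₀)/τ_i). Then D+(0,h_i)∈O for large i. By density, there are D_i→D in H^∞ with D_i+(0,h_i)∈F_j.

The consistent data D_i form a bounded set, and their directions ω_i converge to ω. So for large i, the function h_i is supported in the cone associated with D_i, and Theorem 3 applies with a common γ. Case (II), with m=k+1+n, bounds the lifespan of D_i+(0,h_i) at τ=τ_i by C₀mτ_i log(1/τ_i). Since ℓ(τ_i)→∞, this contradicts the definition of F_j. ∎

**Proof of Corollary 4.** Take ψ₀=0 and a nonnegative ψ₁∈C_c^∞ with θ<max ψ₁<min(M,1). Consistency then means ψ₂=0. Apply the construction of part 2 to the parameters (βτ,βδ) as β→0. It gives ψ̃₁∈C_c^∞ with 0≤ψ̃₁≤M whose solution ψ blows up for every small β.

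The function β^{−1}ψ(βt,βx) solves (1) with parameters (τ,δ) and datum (0,ψ̃₁(β·),0,0). Taking β small makes the derivatives of this datum as small as required. ∎

## 7. Scope

In Theorem 1(3), "residual" cannot in general be replaced by "all". Let δ=0 and f=0. By (5), V=(u−z,v) solves the first-order wave system with source (0,∇z), and τz_t+z=N(u,v). Consider the algebra norm

$$|||F|||=\int\sup_{0\le t\le1}e^{(1-t)|\zeta|}|\widehat F(t,\zeta)|\,d\zeta.$$

In this norm, the Duhamel maps N↦z and z↦V have norm at most 1 for every τ. So for sufficiently small multiples of any pair (ψ₀,ψ₁) with compactly supported Fourier transform, the contraction principle gives a bounded solution on [0,1] for all τ≤1. By uniqueness for (5) in the Wiener algebra, this is the smooth solution. Such data belong to 𝒰 whenever ψ₁ is positive somewhere.

We do not treat the nowhere dense borderline set inf μ_{ρ_*}=0, solutions after they cross the threshold at a positive time, or interaction with boundaries.
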